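\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{keylemma}{Key Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\inte}{\int_{\mathbb R^N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A short proof of convergence]{A short proof of convergence for an
asymptotically autonomous semilinear heat equation on $\mathbb R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cort\'azar, Garc\'{\i}a-Huidobro and
Herreros that bounded, nonnegative, uniformly decaying solutions of
$$u_t=\Delta u+f(u)+h(x,t),\qquad (x,t)\in\RR^N\times(0,\infty),$$
converge to one steady state when $f\in C^1$, $f(0)=0>f'(0)$, the ground
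states are nondegenerate and $h$ decays in time. By translation invariance,
the speed of the center of $u$ is bounded by the energy dissipation plus the
size of $h$, and so it is integrable. The proof also needs less decay of $h$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the large time behavior of the problem
\begin{equation}\label{eq}
\begin{gathered}
u_t=\Delta u+f(u)+h(x,t),\qquad (x,t)\in\RR^N\times(0,\infty),\\
u(\cdot,0)=u_0\in H^1(\RR^N).
\end{gathered}
\end{equation}
A \emph{bounded global solution} is a bounded function
$u\in C([0,\infty),H^1(\RR^N))$ that satisfies \eqref{eq} in the weak sense.
The candidates for its limit are the solutions of
\begin{equation}\label{stat}
\Delta w+f(w)=0\ \text{ in }\RR^N,\qquad w\ge0,\qquad
w(x)\to0\ \text{ as }|x|\to\infty.
\end{equation}
The nontrivial ones are called ground states. Each is radially symmetric about
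some point \cite{gnn,ln}. Its translates are again ground states, and the
difficulty is to show that $u$ cannot drift among them forever.

For $h=0$, convergence was proved for nonlinearities of power type by Feireisl
and Petzeltov\'a \cite{fp} and by Cort\'azar, del Pino and Elgueta \cite{cde}.
Busca, Jendoubi and Pol\'a\v{c}ik \cite{bjp} treated general $f$, using first
moments of the energy to tell the translates apart. Restrepo \cite{re} has
recently dealt with sums of powers and data that are not compactly supported.

For $h\ne0$, Huang and Tak\'a\v{c} \cite{ht} and, for a special class of $f$
on $\RR^N$, Chill and Jendoubi \cite{cj} obtained convergence from
{\L}ojasiewicz--Simon inequalities. F\"oldes and Pol\'a\v{c}ik \cite{fpo}
allowed general $f$. They proved quasiconvergence when $h\to0$ uniformly, and
convergence when $h$ decays exponentially. Cort\'azar, Garc\'{\i}a-Huidobro
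and Herreros \cite{cgh} proved convergence for much more slowly decaying $h$
under the following hypotheses, which are also ours:
\begin{enumerate}
\item[(f1)] $f\in C^1(\RR)$, $f(0)=0$ and $f'(0)<0$;
\item[(f2)] for each ground state $w$, the operator $\Delta+f'(w)$ on
$L^2(\RR^N)$, with domain $H^2(\RR^N)$, has a bounded inverse on the functions
that are radial about the center of $w$.
\end{enumerate}
On the forcing term we impose only
\begin{enumerate}
\item[(h)] $\displaystyle\int_0^\infty\bigl(\|h(\cdot,t)\|_{L^2}
+\|h(\cdot,t)\|_{L^2}^2\bigr)\,dt<\infty$ \ and \
$\displaystyle\limsup_{t\to\infty}\|h(\cdot,t)\|_{L^\infty}<\infty$.
\end{enumerate}

\begin{maintheorem}
Assume {\rm(f1)}, {\rm(f2)} and {\rm(h)}. Let $u\ge0$ be a bounded global
solution of \eqref{eq} such that
\begin{equation}\label{ud}
\lim_{|x|\to\infty}\ \sup_{t>0}u(x,t)=0.
\end{equation}
Then, as $t\to\infty$, $u(\cdot,t)$ converges uniformly and in $L^2(\RR^N)$ to
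a solution $w$ of \eqref{stat}, and for every $K>0$
\begin{equation}\label{mean}
\lim_{t\to\infty}\int_0^K\|u(\cdot,t+s)-w\|_{H^1}^2\,ds=0.
\end{equation}
\end{maintheorem}

\begin{remark}
This contains the main theorem of \cite{cgh}. The hypotheses there are that
$\|h(\cdot,t)\|_{L^\infty}\to0$ and $\|h(\cdot,t)\|_{L^2}\le\hat h(t)$, where
$\hat h:[0,\infty)\to[0,\infty)$ is decreasing and
$H(t)=\int_t^\infty\hat h^2$ satisfies
$$H<\infty,\qquad \hat h^2/H\to0,\qquad \int_1^\infty H^{1/2}\,dt<\infty.$$
Monotonicity gives $\hat h\le\hat h(0)$ and $\hat h(t+1)\le H(t)^{1/2}$. Hence
$\hat h\in L^1\cap L^2$, and (h) holds.

For $\hat h=(1+t)^\alpha$, the paper \cite{cgh} requires $\alpha<-3/2$ and
leaves open whether this is optimal. Condition (h) allows every $\alpha<-1$.
An example of F\"oldes, recalled in \cite{cgh}, shows that $\alpha=-1$ cannot
be allowed: if $w$ is a ground state, then $u=w(x+e_1\sin\log(1+t))$ has no
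limit, and it solves \eqref{eq} with $h=u_t$, which is $O(1/t)$ in
$L^2\cap L^\infty$.
\end{remark}

The idea of the proof is as follows. Put $G(u)=\Delta u+f(u)$. The energy
identity shows that $\|G(u)\|_{L^2}^2$ is integrable in time. Near a ground
state we write $u=w(\cdot+\xi)+v$, with $v$ orthogonal to
$\nabla w(\cdot+\xi)$. Nondegeneracy gives $\|v\|_{H^1}\le C\|G(u)\|_{L^2}$.
Translation invariance gives $\int G(u)\nabla u\,dx=0$, and therefore
$$|\xi'|\le C\|h\|_{L^2}+C\Bigl|\inte G(u)\nabla v\,dx\Bigr|
\le C\|h\|_{L^2}+C\|G(u)\|_{L^2}^2.$$
The right-hand side is integrable, so the center cannot drift.

The decomposition is the usual one of modulation theory; see \cite{we}.
Controlling modulation parameters by the dissipation is an idea that appears in
the work of Collot, Merle and Rapha\"el \cite{cmr} on the autonomous energy
critical equation, which is the closest to ours in method. Bounds for $v$ in
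terms of $G(u)$ are also known; see for instance \cite{re}. When $f$ is only
$C^1$, Taylor expansion does not give a quadratic bound for $\xi'$. We get it
from the identity $\int G(u)\nabla u\,dx=0$, which also underlies the first
moments of \cite{bjp}.

The proof in \cite{cgh} starts from the quasiconvergence theorem of
\cite{fpo}, passes to a linearized flow by compactness, excludes its unstable
modes, and iterates a contraction estimate. None of these steps occurs here.
An argument of {\L}ojasiewicz type would go on from the bound for $v$ to a
gradient inequality, then to a decay estimate for the energy, and then to the
integrability of $\|u_t\|_{L^2}$. These steps are not needed either. Apart from
textbook facts, the only result we quote is the symmetry of ground states.

Section 2 reduces the Theorem to a Key Lemma, and Section 3 proves that lemma.
The appendix contains the proof of a standard linear consequence of (f2).

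\section{Proof of the Main Theorem}

Fix $u$ as in the Theorem, with $0\le u\le M$, and let
$\Lambda=\max_{[0,M]}|f'|$. We write $u(t)=u(\cdot,t)$, and $\|\cdot\|$ and
$\ip{\cdot}{\cdot}$ for the norm and inner product of $L^2(\RR^N)$. Constants
$C$ do not depend on time. Set
$$F(r)=\int_0^rf,\qquad J(u)=\inte\Bigl(\frac12|\nabla u|^2-F(u)\Bigr)dx.$$

For every $T$ we have $f(u)+h\in L^2(0,T;L^2)$. By the $L^2$ theory of the
linear heat equation, $u$ is given by Duhamel's formula and belongs to
$H^1(0,T;L^2)\cap L^2(0,T;H^2)$. Consequently $J(u(t))$ is locally absolutely
continuous, and for a.e.\ $t$
\begin{equation}\label{flow}
u_t=G(u)+h,\qquad \frac{d}{dt}J(u)=-\ip{G(u)}{u_t}.
\end{equation}
All errors will be measured by
$$\rho(t)=\|G(u(t))\|^2+\|h(t)\|^2+\|h(t)\|.$$

\begin{keylemma}
Let $w\in H^1$ be a solution of \eqref{stat}, possibly zero, with $w\le M$.
There are $\delta>0$ and $\bar C\ge1$ such that, if $\|u(t)-w\|\le\delta$ for
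all $t\in[s,T]$, then
\begin{equation}\label{key}
\|u(T)-w\|\le\bar C\bigl(\|u(s)-w\|+I+I^{1/2}\bigr),\qquad
\text{where } I=\int_s^T\rho\,dt.
\end{equation}
\end{keylemma}

To apply it we need the integrability of $\rho$ and one limit point of $u$.
The energy provides both. By (f1) and \eqref{ud} we can fix $a,b,R>0$ with
\begin{equation}\label{out}
f'\le-a\ \text{ on }[0,b],\qquad u(x,t)\le b\ \text{ for }|x|\ge R,\ t>0.
\end{equation}

\begin{lemma}\label{energy}
We have $\rho\in L^1(0,\infty)$. There are a solution $w\in H^1$ of
\eqref{stat}, with $w\le M$, and times $t_n\to\infty$ such that $u(t_n)\to w$
in $H^1$. Moreover, whenever $u(t)\in H^2$,
\begin{equation}\label{local}
\|u(t)-w\|_{H^1}\le C\bigl(\|G(u(t))\|+\|u(t)-w\|_{L^2(B_R)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{out}, $F(u)\le-au^2/2$ outside $B_R$. This, the bound $u\le M$ and
\eqref{flow} give
$$J(u)\ge\frac12\|\nabla u\|^2+\frac a2\|u\|^2-C,\qquad
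\frac{d}{dt}J(u)\le-\frac12\|G(u)\|^2+\frac12\|h\|^2.$$
By (h), it follows that $u(t)$ is bounded in $H^1$ and that
$\rho\in L^1(0,\infty)$.

Choose $t_n\to\infty$ with $u(t_n)\in H^2$ and $\|G(u(t_n))\|\to0$. Along a
subsequence, $u(t_n)$ converges to some $w$ weakly in $H^1$, strongly in
$L^2_{\rm loc}$, and a.e. Then $G(w)=0$ weakly, and $0\le w\le\sup_{t>0}u$. By
elliptic regularity and \eqref{ud}, $w$ is a classical solution of
\eqref{stat}.

Let $z=u(t)-w$. Outside $B_R$ both $u(t)$ and $w$ take values in $[0,b]$, so
\begin{align*}
-\ip{G(u)}{z}&=\|\nabla z\|^2-\ip{f(u)-f(w)}{z}\\
&\ge\|\nabla z\|^2+a\|z\|^2-(a+\Lambda)\|z\|_{L^2(B_R)}^2.
\end{align*}
This implies \eqref{local}. Taking $t=t_n$ in \eqref{local} shows that
$u(t_n)\to w$ in $H^1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $w$ and $t_n$ from Lemma \ref{energy}, and $\delta$ and $\bar C$ from the
Key Lemma. With $I_n=\int_{t_n}^\infty\rho\,dt$, we have
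$$\varepsilon_n:=\bar C\bigl(\|u(t_n)-w\|+I_n+I_n^{1/2}\bigr)\to0.$$
Let $n$ be so large that $\varepsilon_n<\delta$. The continuous function
$\|u(t)-w\|$ is smaller than $\delta$ at $t_n$. If it reached $\delta$ at a
first time $T>t_n$, then \eqref{key} would give $\delta\le\varepsilon_n$. So
\eqref{key} applies on every interval $[t_n,T]$, and
$\|u(T)-w\|\le\varepsilon_n$ for all $T\ge t_n$. Thus $z(t)=u(t)-w$ tends to
$0$ in $L^2$.

Now \eqref{mean} follows from \eqref{local}, because
$$\int_t^{t+K}\|z(s)\|_{H^1}^2\,ds\le
C\int_t^\infty\rho\,ds+CK\sup_{s\ge t}\|z(s)\|^2\to0.$$

Finally, $z_t-\Delta z=f(u)-f(w)+h$ is uniformly bounded for large $t$. For
such $t$ and any $\tau>0$, Duhamel's formula gives
$$\|z(t+\tau)\|_{L^\infty}\le C\tau^{-N/4}\|z(t)\|+C\tau.$$
Letting $t\to\infty$ and then $\tau\to0$, we obtain uniform convergence.
\end{proof}

\section{Proof of the Key Lemma}

Let $w$ be as in the Key Lemma. Since $f(w)\in H^1$, we have $w\in H^3$. Write
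$w_y=w(\cdot+y)$ and $L=\Delta+f'(w)$, and let $\ip{v}{\nabla w}$ denote the
vector with components $\ip{v}{\partial_iw}$. Hypothesis (f2) is used only
through the linear estimate
\begin{equation}\label{lin}
\|v\|_{H^1}\le C_0\|Lv\|\qquad
\text{for all }v\in H^2\text{ with }\ip{v}{\nabla w}=0
\end{equation}
(Proposition \ref{kernel}). We first pass from $L$ to $G$.

\begin{lemma}[Main Lemma]\label{main}
There is $\delta_0>0$ with the following property. Let $\phi\in H^2$,
$0\le\phi\le M$, and $y\in\RR^N$. If $v=\phi-w_y$ satisfies $\|v\|\le\delta_0$
and $\ip{v}{\nabla w_y}=0$, then
$$\|v\|_{H^1}\le2C_0\|G(\phi)\|.$$
\end{lemma}

\begin{proof}
After a translation, $y=0$. Since $f'$ is uniformly continuous on $[0,M]$, for
each $\varepsilon>0$ we have
$$|G(\phi)-Lv|=|f(w+v)-f(w)-f'(w)v|
\le\varepsilon|v|+C_\varepsilon|v|^{1+2/N}.$$
The Gagliardo--Nirenberg inequality
$\int|v|^{2+4/N}\le C\|v\|^{4/N}\|\nabla v\|^2$ and \eqref{lin} then give
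$$\|v\|_{H^1}\le C_0\|G(\phi)\|
+C_0\bigl(\varepsilon+C'_\varepsilon\delta_0^{2/N}\bigr)\|v\|_{H^1}.$$
Choose $\varepsilon$, and then $\delta_0$, so that the last term is at most
$\frac12\|v\|_{H^1}$.
\end{proof}

\begin{proof}[Proof of the Key Lemma]
Suppose first that $w\ne0$. The map $\Psi(\phi,y)=\ip{\phi}{\nabla w_y}$ is
$C^1$ from $L^2\times\RR^N$ to $\RR^N$, and $\Psi(w_y,y)=0$ for all $y$. The
matrix $-\partial_y\Psi(w,0)=(\ip{\partial_iw}{\partial_jw})_{i,j}$ is
positive definite, since a nonzero $L^2$ function cannot be constant along a
direction. The implicit function theorem gives a $C^1$ map $\Xi$, defined on a
ball around $w$ in $L^2$, such that
$$\Xi(w)=0,\qquad \ip{\phi}{\nabla w_{\Xi(\phi)}}=0,\qquad
|\Xi'(\phi)\psi|\le C|\ip{\psi}{\nabla w_{\Xi(\phi)}}|\quad(\psi\in L^2).$$
In particular $\Xi$ is Lipschitz. Take $\delta$ smaller than the radius of this
ball, and for $t\in[s,T]$ set
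$$\xi(t)=\Xi(u(t)),\qquad v(t)=u(t)-w_{\xi(t)}.$$
These functions are absolutely continuous, with values in $\RR^N$ and $L^2$,
and $\ip{v}{\nabla w_\xi}=0$. Since $|\xi|\le C\|u-w\|$ and
$\|w_\xi-w\|\le|\xi|\,\|\nabla w\|$,
\begin{equation}\label{equiv}
C^{-1}\|u-w\|\le|\xi|+\|v\|\le C\|u-w\|.
\end{equation}
After decreasing $\delta$ we may apply Lemma \ref{main}, which gives
\begin{equation}\label{v}
\|v\|_{H^1}\le C\|G(u)\|\qquad\text{for a.e. }t\in[s,T].
\end{equation}

Whenever $u(t)\in H^2$, the function $F(u)-\frac12|\nabla u|^2$ belongs to
$W^{1,1}(\RR^N)$, and so
$$\ip{G(u)}{\partial_iu}
=\inte\partial_i\Bigl(F(u)-\frac12|\nabla u|^2\Bigr)dx=0.$$
As $w_\xi=u-v$, this means that $\ip{G(u)}{\nabla w_\xi}=-\ip{G(u)}{\nabla v}$.
By \eqref{flow} and \eqref{v},
\begin{equation}\label{dxi}
|\xi'|\le C|\ip{u_t}{\nabla w_\xi}|
=C\bigl|\ip{h}{\nabla w_\xi}-\ip{G(u)}{\nabla v}\bigr|\le C\rho.
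\end{equation}
By the orthogonality of $v$ and $\nabla w_\xi$, and again by \eqref{v},
\begin{equation}\label{dv}
\frac12\frac{d}{dt}\|v\|^2=\ip{v}{u_t-\xi'\cdot\nabla w_\xi}
=\ip{v}{G(u)+h}\le C\rho.
\end{equation}
Integrating \eqref{dxi} and \eqref{dv} over $[s,T]$, we find
$$|\xi(T)|\le|\xi(s)|+CI,\qquad \|v(T)\|\le\|v(s)\|+CI^{1/2}.$$
Together with \eqref{equiv}, this proves \eqref{key}.

If $w=0$, take $\delta=\delta_0$, $\xi\equiv0$ and $v=u$. Then \eqref{v} and
\eqref{dv} hold as before, and they give \eqref{key}.
\end{proof}

\section{Appendix: A technical result}

The passage from (f2) to \eqref{lin} is well known (compare \cite{we,bjp}),
and the reflection argument below is classical. We include it for
completeness. It uses the following theorem of Li and Ni \cite{ln}, which
extends \cite{gnn}: \emph{under {\rm(f1)}, every positive solution of
\eqref{stat} is radially symmetric and radially decreasing about some point.}
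(For $N=1$ this is elementary: $w$ is even about each critical point, and two
critical points would make it periodic.)

\begin{proposition}\label{kernel}
Let $w\in H^1$ be a solution of \eqref{stat} and let $L=\Delta+f'(w)$. Then
$\ker L=\operatorname{span}\{\partial_1w,\dots,\partial_Nw\}$, and \eqref{lin}
holds.
\end{proposition}

\begin{proof}
The operator $L$ is self-adjoint with domain $H^2$, and $f'(w)\to f'(0)$ at
infinity. By Weyl's theorem its essential spectrum is $(-\infty,f'(0)]$, which
does not contain $0$. Hence $\|v\|\le C\|Lv\|$ for $v\in H^2$ orthogonal to
$\ker L$. Since $\|\nabla v\|^2=\ip{f'(w)v-Lv}{v}$, estimate \eqref{lin}
follows once the kernel is identified.

If $w=0$, the kernel is trivial. Otherwise $w>0$ by the strong maximum
principle, and we may assume that $w$ is radially decreasing about the origin.
Differentiating \eqref{stat} gives $\partial_iw\in\ker L$. Let $\psi\in\ker L$
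satisfy $\ip{\psi}{\nabla w}=0$. We must show that $\psi=0$.

Fix a unit vector $e$, and let $S$ be the reflection in $e^\perp$. Let $L_e$
be the restriction of $L$ to the functions that are odd under $S$, that is,
$L$ on the half-space $\{x\cdot e>0\}$ with Dirichlet conditions. Both
$\partial_ew\ne0$ and $\psi-\psi\circ S$ lie in $\ker L_e$. The top of the
spectrum of $L_e$ is thus nonnegative, so it lies above the essential spectrum
and is an eigenvalue. As a principal eigenvalue, it is simple and has a
positive eigenfunction on the half-space. That eigenfunction is not orthogonal
to $\partial_ew$, because $\partial_ew\le0$ there. Hence the principal
eigenvalue is $0$, and $\psi-\psi\circ S$ is a multiple of $\partial_ew$. But
$$\ip{\psi-\psi\circ S}{\partial_ew}=2\ip{\psi}{\partial_ew}=0,$$
so $\psi=\psi\circ S$. Since $e$ is arbitrary, $\psi$ is radial, and (f2)
gives $\psi=0$.
\end{proof}

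\end{document}
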